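\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The minimal cost of halting viruses in scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treating the hubs is the standard remedy against viruses in scale-free networks. We determine the least amount of treatment, over all time-independent allocations, that eradicates a weak virus in the exact stochastic dynamics on an uncorrelated network. We obtain this cost with its leading constant for every degree exponent $\gamma>2$ except $\gamma=3$, where a factor of two remains. Slightly above it a suitable policy ends the epidemic in logarithmic time. Slightly below it the epidemic lasts exponentially long under every policy. For $\gamma>5/2$ the optimum is cheaper, by an unbounded factor, than any policy that makes the healthy state linearly stable. We also prove that a degree-based rule restores the epidemic threshold if and only if its curing rate grows at least linearly with the degree.
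\end{abstract}

\maketitle

On a network with a power-law degree distribution, $P(k)\sim Ak^{-\gamma}$, an arbitrarily weak virus can become endemic. Mean-field theory predicts this for $\gamma\le3$ \cite{PV}, and it has been proved both for preferential attachment networks \cite{BBCS} and for uncorrelated networks, even with $\gamma>3$ \cite{CD,MVY}. The mechanism behind the proofs is reinfection: a cured hub quickly catches the virus again from the neighbors it has infected \cite{Pem}.

Dezs\H{o} and Barab\'asi \cite{DB} proposed curing a node of degree $k$ at a rate proportional to $k^\alpha$. Their mean-field calculation gives a positive epidemic threshold for every $\alpha>0$, and their simulations indicate that a stronger bias also saves cures. Borgs, Chayes, Ganesh and Saberi \cite{BCGS} proved that curing in proportion to the degree gives fast extinction on any network. Later work optimized the allocation under the requirement that the healthy state be linearly stable \cite{Pre,Chen}. For the stochastic process, stability on the given network is only a sufficient condition for fast extinction.

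The closest rigorous results concern the removal of all nodes above a given degree. For power-law trees, Fernley and Jacob \cite{FJ} found the order of the degree at which removal becomes effective, with a sharp constant for $\gamma<5/2$, and noted that it disagrees with the estimate of Ref.~\cite{DB}. Extinction below a small multiple of this degree was recently established for $\gamma>5/2$ \cite{new}. Removal, however, amounts to an infinite curing rate. How much finite treatment is needed, if we may distribute it in any way we like?

Here we answer this question for small spreading rates, without a mean-field approximation. We construct a policy and prove that no other allocation is asymptotically cheaper, even one designed with a complete map of the network (for $\gamma=3$, none is cheaper by more than a factor of two). The same arguments show that the rule $k^\alpha$ has no epidemic threshold when $\alpha<1$.

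{\it Model and results:}
We draw $n$ independent degrees $k_v\ge1$ from $P(k)$, add a half-link if their sum is odd, and pair the half-links uniformly at random. We assume $k^\gamma P(k)\to A>0$ with $\gamma>2$, and write
\[
\mu=\langle k\rangle,\qquad q_k=kP(k)/\mu,\qquad \nu=\sum_k(k-1)q_k .
\]
We require $\nu>1$, which is automatic for $\gamma\le3$. In the susceptible-infected-susceptible (SIS) model an infected node $v$ transmits along each link at rate $\lambda$ and is cured at rate $\delta_v$. Its state is $\xi_v=1$ when infected and $\xi_v=0$ otherwise.

Start with all nodes infected. The virus is {\it halted} if its mean lifetime is at most $c_1\ln n$. It {\it persists} if it lives for a time $e^{c_2n}$ with probability at least $1-e^{-c_2n}$. Here $c_1,c_2>0$ may depend on $\lambda$ but not on $n$. Statements about the network hold with probability tending to one as $n\to\infty$.

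Suppose that nodes recover spontaneously at rate one and that any further curing capacity must be paid for. A {\it policy} is any choice of time-independent rates $\delta_v\ge1$, and its cost is
\begin{equation}
B=\frac1n\sum_v(\delta_v-1). \tag{1}
\end{equation}
Let $I(z)=1-z+z\ln z$ and $\ell=\ln(1/\lambda)$. For $\gamma<5/2$ define
\begin{equation}
B_*=\frac{A}{(\gamma-1)(\gamma-2)}
\left[\frac{A\lambda}{\mu(\gamma-2)(3-\gamma)}\right]^{\frac{\gamma-1}{3-\gamma}}. \tag{2}
\end{equation}
For $\gamma>5/2$ define
\begin{equation}
B_*=\frac{A}{\gamma-2}\,\frac{\lambda^{2\gamma-2}}{L^{\gamma-2}}\int_0^1I(z)^{\gamma-2}\,dz, \tag{3}
\end{equation}
where
\[
L=\begin{cases}(2\gamma-5)\,\ell,&5/2<\gamma\le3,\\
2(\gamma-3)\,\ell^2/\ln\nu,&\gamma>3.\end{cases}
\]
For $\gamma=5/2$, $B_*$ is the constant multiple of $\lambda^3$ given by Eqs.~(13)--(15) below.

{\bf Result I.} {\it Fix $0<\epsilon<1$ and let $\lambda$ be small enough. Some policy with $B\le(1+\epsilon)B_*$ halts the virus. If $\gamma\ne3$, the virus persists under every policy with $B\le(1-\epsilon)B_*$. If $\gamma=3$, it persists under every policy with $B\le(1-\epsilon)B_*/2$.}

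{\bf Result II.} {\it Let $\delta_v=\delta(k_v)$ for a fixed positive function $\delta$. If $\inf_k\delta(k)/k>0$, the virus is halted for small $\lambda$. Otherwise it persists for every $\lambda>0$.}

The first half of Result II is due to Ref.~\cite{BCGS}.

We use two standard facts. First, cures and transmissions can be represented by independent Poisson processes, so that deleting transmissions or raising curing rates can only shrink the infected set \cite{Lig}. Second, the network converges locally to the random tree whose root has degree distribution $P(k)$ and whose other nodes have degree distribution $q_k$ \cite{Hof}. Thus, if $f(v)$ depends on a neighborhood of fixed radius and is bounded by a multiple of $k_v$, its network average converges in probability to its mean on the tree.

The {\it drift} of a function of the state is its expected rate of change. Unless we say otherwise, $o(1)$ refers to $\lambda\to0$, taken after $n\to\infty$. The constants in $O(\cdot)$ and $\asymp$, and the generic constant $c>0$, may depend on auxiliary parameters already fixed, but not on $\lambda$, $n$ or the policy.

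{\it Curing a single hub:}
For $\delta>0$ define
\begin{equation}
\tau(x,\delta)=\int_0^1e^{xt}(1-t)^{\delta-1}dt, \tag{4}
\end{equation}
and, for $\xi\in\{0,1\}$ and $s\ge0$,
\begin{equation}
h(\xi,s)=\int_0^1\Big[\frac{1-e^{-st}}{t}+\xi e^{-st}\Big]e^{xt}(1-t)^{\delta-1}dt. \tag{5}
\end{equation}
The function $h$ is nonnegative, and it is increasing and concave in $s$. It satisfies $h(1,0)=\tau(x,\delta)$, $h(1,s)-h(0,s)=\tau(x-s,\delta)$, and
\begin{equation}
(x\xi-s)\,\partial_sh+[s(1-\xi)-\delta\xi]\,\tau(x-s,\delta)=-\xi. \tag{6}
\end{equation}
For $\xi=0$ the two terms cancel. For $\xi=1$ the left side is the integral of the $t$ derivative of $e^{(x-s)t}(1-t)^\delta$. Equation (6) belongs to Pemantle's continuum limit of a star \cite{Pem}, here with a general curing rate at the center. We also have
\begin{equation}
\tau(x,\delta)\le\frac1{\delta-x},\qquad \tau(x,1+zx)\le e^{xI(z)}, \tag{7}
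\end{equation}
the first for $0\le x<\delta$ and the second for $x\ge0$, $0\le z\le1$. The first follows from $e^t\le1/(1-t)$, and the second from maximizing the integrand.

Fix $0<\eta\le1/10$ and put $\kappa=1-2\eta$. Consider a finite tree with root $v$ in which every other node $u$ satisfies
\begin{equation}
\delta_u\ge1,\qquad \lambda^2k_u\le\eta^2\delta_u. \tag{8}
\end{equation}
If only $v$ is infected initially, the mean total time that it spends infected is at most
\begin{equation}
\kappa^{-1}\tau(\lambda^2k_v/\kappa^2,\delta_v). \tag{9}
\end{equation}

To prove this, we use geometric weights as in Refs.~\cite{MVY,FJ}. Set $x=\lambda^2k_v/\kappa^2$ and
\[
s=\frac\lambda\kappa\sum_{u\ne v}(\lambda/\eta)^{d(u,v)-1}\xi_u,
\]
where $d$ is the distance. An infected node $u\ne v$ contributes to the drift of $s$ at most its own weight times $-\delta_u+\eta+\lambda^2k_u/\eta\le-\kappa$. Hence this drift is at most $\kappa(x\xi_v-s)$. The root is infected at rate at most $\kappa s$ and cured at rate at least $\kappa\delta_v$. By concavity and (6), the drift of $h(\xi_v,s)$ is at most $-\kappa\xi_v$, and integrating over time gives (9). If $v$ also satisfies (8), then (7) shows that (9) is at most $2/\delta_v$.

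We also need a matching lower bound. Consider a star with $k$ leaves cured at rate one, whose center is initially infected and is cured at rate $zx$, where now $x=\lambda^2k$ and $z<1$. For every $\eta>0$ there is $a_0>0$ with the following property, valid when $\lambda$ is small and $x$ is large in terms of $\eta$. If
\begin{equation}
x^2\le T\le e^{x[I(z)-\eta]}, \tag{10}
\end{equation}
then for each $t\in[0,T]$, with probability at least $a_0$, the center is infected for a total time at least $a_0T/x$ during $[t,t+T]$. For uniform curing, lifetimes of stars are studied in Refs.~\cite{Pem,HD}.

Indeed, (10) forces $1-z\ge I(z)\ge\eta$. Choose $0<\zeta\le\eta/4$ so that $I$ varies by at most $\eta/4$ on any subinterval of $[0,1]$ of length $\zeta$. Put $a=z+\zeta\le1-3\zeta$. Let $\xi$ be the state of the center and $j$ the number of infected leaves. Suppress transmissions that would take $j$ above $j^*=\lfloor(1-a-\zeta)\lambda k\rfloor$. With $y_j=j/(\lambda k)$ and $\theta_j=1-a/(1-y_j)$, define
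\begin{equation}
\phi(\xi,j)=(1-\xi\theta_j)\prod_{i=1}^j(1+\lambda\theta_i)^{-1}. \tag{11}
\end{equation}
At $\xi=0$ the drift of $\phi$ is exactly zero. At $\xi=1$ we have
\[
\phi(1,j\pm1)/\phi(1,j)=1\mp\lambda\theta_j+O(\lambda^2+\lambda/x).
\]
For $j<j^*$ the drift divided by $\phi$ is therefore, up to an error $O(\lambda x+1)$,
\[
-x\theta_j(1-y_j)+\frac{zx\theta_j}{1-\theta_j}
=-\frac{\zeta x}{a}(1-y_j-a)\le-\zeta^2x,
\]
so it is negative. At $(1,j^*)$ the drift is at most $O(x)\phi(0,j^*)$. Since $\int_0^{1-a}[1-a/(1-y)]\,dy=I(a)$, a Riemann sum gives
\[
-\ln\phi(0,j^*)\ge x[I(a)-\zeta]-O(\lambda x+1)\ge x[I(z)-\tfrac34\eta].
\]
Thus the drift never exceeds $O(xe^{-\eta x/4})/T$.

Initially $\phi=a$. By the maximal inequality for supermartingales, with probability at least $\zeta$ we have $\phi<1-\zeta$ throughout $[0,2T]$. As $\phi(0,j)\ge1-\lambda j$, on this event $\lambda j>\zeta$ whenever the center is healthy. The integral of $\lambda j(1-\xi)-zx\xi$ over $[t,t+T]$ differs from the change of $\xi$ by a martingale increment. Its variance is the mean number of flips of $\xi$, which is at most $2xT+1$. The integral is therefore at most $\zeta T/2$, except with probability $O(1/x)$. When both events occur, the infected time $T_1$ satisfies $\zeta(T-T_1)-zxT_1\le\zeta T/2$. This proves the claim with $a_0=\zeta/2$.

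{\it The optimal profile:}
The best policy is close to a rule $\delta(k)=1+L\psi(k/K)$, which we now define. For $\gamma>5/2$ let $K=L/\lambda^2$. Set $\psi(y)=0$ for $y\le1$, and for $y>1$ let $\psi(y)\in(0,y)$ solve
\begin{equation}
y\,I(\psi(y)/y)=1. \tag{12}
\end{equation}
In view of (7) and (10), this rule gives all treated hubs of degree of order $K$ the same lifetime, $e^{(1+o(1))L}$.

For $\gamma\le5/2$ let $L=1$ and $K=\lambda^{-1/(3-\gamma)}$. Put $\omega=1$ if $\gamma=5/2$ and $\omega=0$ otherwise, so that $\lambda^2K\to\omega$. Let $\psi(y)\ge0$ minimize
\begin{equation}
\psi+by^2\tau(\omega y,1+\psi), \tag{13}
\end{equation}
where the Lagrange multiplier $b>0$ is fixed by
\begin{equation}
\frac A\mu\int_0^\infty y^{2-\gamma}\,\tau(\omega y,1+\psi(y))\,dy=1. \tag{14}
\end{equation}
Such a $b$ exists. Expression (13) is strictly convex in $\psi$, so its minimizer is unique and continuous in $(b,y)$. The minimizer is nondecreasing in $b$, vanishes when $by^2e^y\le1$, and diverges as $b\to\infty$. Trying $\psi=2y$ shows that the minimum is at most $(2+b)y$. Hence the integral in (14) is finite and falls continuously from infinity to zero as $b$ grows.

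In all cases
\begin{equation}
B_*=ALK^{1-\gamma}\int_0^\infty\psi(y)\,y^{-\gamma}dy. \tag{15}
\end{equation}
For $\gamma=5/2$ this is the definition. For $\gamma<5/2$ we have $\tau(0,\delta)=1/\delta$, and (13) is the mean-field optimization of Ref.~\cite{Chen} with a floor on the rates. Then $1+\psi=\max(1,\sqrt b\,y)$, Eq.~(14) gives $b^{(3-\gamma)/2}=A/[\mu(\gamma-2)(3-\gamma)]$, and (15) becomes (2). For $\gamma>5/2$ the integral in (15) equals $\int_0^1dz\int_{1/I(z)}^\infty y^{1-\gamma}dy$, which gives (3).

{\it Eradicating the virus:}
We use a finite-size criterion of the Simon--Lieb type \cite{SL}. Suppose that each node $v$ has a weight $w_v$ and a subtree $\Lambda_v\ni v$. The sizes of the subtrees are bounded, and the weights and their inverses are bounded, independently of $n$. Let $t_v(u)$ be the mean total time that $u$ is infected by an epidemic started at $v$ and confined to $\Lambda_v$. The virus is halted if, for a fixed $\eta>0$ and all $v$,
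\begin{equation}
\lambda\sum_{(u,u')}t_v(u)\,w_{u'}\le(1-\eta)w_v, \tag{16}
\end{equation}
where the sum runs over links from $u\in\Lambda_v$ to $u'\notin\Lambda_v$.

To see this, let $\chi_v<\infty$ be the mean infected time, summed over all nodes, of the unconfined epidemic started at $v$. Splitting each chain of transmissions at its first exit from $\Lambda_v$ gives
\[
\chi_v\le\sum_ut_v(u)+\lambda\sum_{(u,u')}t_v(u)\chi_{u'} .
\]
The first sum is bounded independently of $n$. Applying (16) at the node that maximizes $\chi_v/w_v$ shows that $\chi=\max_v\chi_v$ is bounded too. Let $U_v(t)$ be the part of $\chi_v$ accumulated after time $t$. The Markov property gives $U_v\le-\chi U_v'$, so $U_v(t)\le\chi e^{-t/\chi}$. The fully infected network thus survives to time $t+1$ with probability at most $n\chi e^{-t/\chi}$, as required.

The difficulty in verifying (16) comes from rare clusters of hubs, in which the virus lives much longer than on one hub. We give such clusters extra treatment and show that its cost is negligible. Let $K_0=K/L\le\lambda^{-2}$. The {\it fallback rate}
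\[
\bar\delta(k)=\max\{1,k/(\eta^2K_0)\}
\]
satisfies (8). Call a node a {\it candidate} if $\eta^2K_0<k\le CK$. Most candidates will receive the rate
\begin{equation}
\delta^*(k)=\begin{cases}1+\psi(y)+2y\,{\bf 1}_{y>Y},&\gamma\le5/2,\\
1+L'\psi\big(\lambda^2k/(\kappa^2L')\big),&\gamma>5/2,\end{cases} \tag{17}
\end{equation}
where $y=k/K$ and $L'=(1-\eta)L$. We choose $Y$ large, then $\eta$ small, then $C$ large, and finally $\lambda$ small. Let $\tau_k$ be the bound (9) for degree $k$ and rate $\delta^*(k)$.

On the limiting tree with root $v$, define
\begin{equation}
J(u)=\lambda^{d(v,u)}\prod_{u'}\frac{2}{\bar\delta(k_{u'})},\qquad
Z=\sum_uJ(u)\,k_u\tau_{k_u}. \tag{18}
\end{equation}
The product runs over the nodes strictly between $v$ and $u$, and the sum over the candidates $u\ne v$. Given $k_v=k$, the terms of $Z$ at distance $j$ have total mean $k{\cal R}\sigma^{j-1}$, where
\begin{equation}
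{\cal R}=\lambda\sum_{{\rm cand.}\ k}q_kk\tau_k,\qquad
\sigma=2\lambda\sum_k\frac{(k-1)q_k}{\bar\delta(k)}. \tag{19}
\end{equation}
For $\gamma\le5/2$, $\sigma$ is at most a fixed multiple of $\eta^{6-2\gamma}$. For $\gamma>5/2$, $\sigma=o(1)$. We claim that, uniformly over candidate degrees $k$,
\begin{equation}
{\rm Prob}\,[\,Z>(1-2\eta)k\mid k_v=k\,]=o(L^{2-\gamma}). \tag{20}
\end{equation}

For $\gamma\le5/2$, the extra term in (17) makes the integral (14) strictly smaller than one. By (7), it also gives $\tau(\omega y/\kappa^2,\delta^*)\le3/y$ for $y>Y$. Dominated convergence as $\eta\to0$ then lets us fix $\eta$ so that ${\cal R}/(1-\sigma)\le1-3\eta$ for any $C$ and small $\lambda$. Now $Z$ is a sum of $k$ independent copies of a variable $X$ with mean ${\cal R}/(1-\sigma)$. In distribution,
\[
X=\lambda k'\tau_{k'}{\bf 1}_{\rm cand.}+\frac{2\lambda}{\bar\delta(k')}\sum_{i=1}^{k'-1}X_i,
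\]
where $k'$ has distribution $q_{k'}$. We have $k'\tau_{k'}=O(K)$ for candidates, and $k'/\bar\delta(k')\le K$ always. Squaring gives $\langle X^2\rangle\le O(\lambda K)+4\lambda\sigma\langle X_1^2\rangle$. Induction on the depth of the tree yields $\langle X^2\rangle=O(\lambda K)$, and Chebyshev's inequality bounds the probability in (20) by $O(\lambda)$.

For $\gamma>5/2$, Eqs.~(7) and (12) give $\tau_k\le2e^{L'}$. If $\gamma\le3$, this implies ${\cal R}\le\lambda^{\eta(2\gamma-5)+o(1)}$, and Markov's inequality proves (20). If $\gamma>3$, let $r=\lfloor(1-\eta/2)L/\ell\rfloor$. The probability that another candidate lies within distance $r$ of the root is
\[
O(KK_0^{2-\gamma}\nu^r)=\lambda^{\eta(\gamma-3)+o(1)} .
\]
Since $\sigma\le2\lambda\nu$, the more distant candidates contribute to $Z/k$ a mean of at most $O(e^{L'}(2\lambda\nu)^r)=e^{-(\eta/2+o(1))L}$. This proves (20) in the last case.

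We can now define the policy on the finite network. Take constants $Q\ge\max_{\rm cand.}k\tau_k$, $R$ and $Q'$. If the neighborhood of $v$ of radius $R$ is a tree with at most $Q'$ nodes, let $Z_v$ be the part of $Z$ from distances below $R$, plus $Q\sum_{d(v,u)=R}J(u)$. Otherwise let $Z_v=\infty$. A candidate is {\it accepted} if $Z_v\le(1-\eta)k_v$. It then receives the rate $\delta^*(k_v)$ and the weight $w_v=k_v\tau_{k_v}$. Every other node receives the weight $Q$ and the rate $\bar\delta(k_v)$, with a supplement $2\lambda k_v$ if $Z_v>Q/4$.

For a supplemented node, (16) holds with $\Lambda_v=\{v\}$. For any other node, let $\Lambda_v$ consist of the nodes reached from $v$ in fewer than $R$ steps without entering an accepted node. (Cutting the epidemic at hubs follows Ref.~\cite{FJ}.) All nodes of $\Lambda_v\setminus\{v\}$ satisfy (8). A chain of transmissions from $v$ to $u$ crosses the first link of the path between them for a last time, and afterwards stays in the subtree beyond that link. Splitting at this crossing, applying the bound $2/\bar\delta$ to the root of the subtree, and repeating along the path, we obtain
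\[
\lambda t_v(u)\le t_v(v)J(u')
\]
for each exit link $(u,u')$. Every exit leads to an accepted node or to a node at distance $R$. The left side of (16) is therefore at most $t_v(v)Z_v$. This is at most $(1-\eta)k_v\tau_{k_v}$ if $v$ is accepted, and at most $Q/2$ otherwise. The virus is halted.

It remains to add up the cost. At fixed $\lambda$, $Z$ is almost surely finite, and the added boundary term has conditional mean $Qk_v\lambda\sigma^{R-1}$. Choose $Q$, $R$ and $Q'$ large, in this order. By local convergence the supplements then cost as little as we wish, and the fraction of candidates of each degree that are rejected obeys the bound (20). Giving the fallback rate to all candidates would cost $O(K_0^{1-\gamma})=O(L^{\gamma-2}B_*)$, so the rejected ones cost $o(B_*)$. The nodes above degree $CK$ cost at most a fixed multiple of $\eta^{-2}C^{2-\gamma}B_*$. By (15) and (17), the accepted nodes cost at most $(1+\epsilon/2)B_*$. The total is below $(1+\epsilon)B_*$, which proves the first half of Result I.

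{\it Connecting the hubs:}
For the second half we need properties of the network that do not depend on the policy. Let $H$ be the set of nodes whose degrees lie in a prescribed range of order $K$. We call them hubs. Let $N=|H|$, let $V(S)$ be the total degree of a set $S$, and let $q$ be the sum of $q_k$ over the hub degrees.

A {\it private leaf} is a node outside $H$ with exactly one link to $H$. By local convergence, the fraction of the hubs' half-links that lead to a private leaf of degree $k$ tends to $q_k(1-q)^{k-1}$. Since $q\to0$ as $K\to\infty$, all but $o(KN)$ of these half-links lead to private leaves.

Fix $\Delta$ such that $\nu_\Delta=\sum_{k\le\Delta}(k-1)q_k>1$. Consider the paths of $r$ links that join two half-links of $H$ through distinct nodes of degree at most $\Delta$. Call such a path a {\it bridge} if it shares no interior node with another one, and write $DN$ for the number of bridges. Local convergence gives
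\begin{equation}
2DN/n\to\mu q^2\nu_\Delta^{r-1}(1-\varepsilon_r), \tag{21}
\end{equation}
with $\varepsilon_1=0$ and $0\le\varepsilon_r\le r^2\Delta q\nu_\Delta^{r-1}$. Indeed, on the tree a second path must leave the first through one of at most $r\Delta$ side links, and each of these leads to a hub within the allowed length with probability at most $rq\nu_\Delta^{r-1}$. Whenever $\varepsilon_r\le1/2$, we thus have $D\asymp Kq\nu_\Delta^{r-1}$.

For all disjoint $S,S'\subset H$, the number of bridges between them satisfies
\begin{equation}
e(S,S')\ge2DN\,\frac{V(S)V(S')}{V(H)^2}-6\sqrt D\,N. \tag{22}
\end{equation}
To prove this, note that permuting the half-links of $H$ preserves the law of the network and maps bridges to bridges. Given their number, the bridges therefore form a uniform partial pairing of these half-links. The mean of $e(S,S')$ is at least the first term of (22). Reveal the $2DN$ endpoints one at a time. Swapping two half-links affects at most two bridges, so each step changes the conditional mean by at most two. By Azuma's inequality (22) fails with probability at most $e^{-9N/4}$, and there are at most $3^N$ pairs $S,S'$.

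Now suppose that $2\beta N$ hubs, for a fixed $\beta>0$, are centers of disjoint stars whose leaves lie outside $H$ and on no bridge. Suppose that these stars satisfy (10) with common $\eta$ and $T$, and with $x\le\bar x$. Suppose also that all but $N$ of the bridges are {\it usable}, meaning that their interior nodes have curing rates at most $M$, where $M\ge1$. We claim that the virus persists if $T\ge2\bar xr/a_0$ and
\begin{equation}
D\ge D_0,\qquad Dp\ge D_0,\qquad p=\frac{T}{\bar xr}\Big(\frac{\lambda}{4M}\Big)^r. \tag{23}
\end{equation}
Here $D_0$ depends only on $\beta$, $a_0$ and a bound on the ratio of hub degrees.

Divide the stars into two equal groups, and time into periods of length $T$ assigned alternately to the groups. A star is {\it active} in one of its periods if its center is infected for a total time at least $a_0T/\bar x$ in that period. For this we count only the epidemic within the star that starts when a bridge from an active star first infects its center during the preceding period, or at time zero for the first period. Successive steps then use disjoint sets of Poisson events.

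A usable bridge from an active star transmits the virus during the period with probability at least $1-e^{-a_0p/2}$. To see this, cut the period into unit intervals, discard those that begin less than $r$ before its end, and sort the rest by their index modulo $r$. One class contains infected time at least $a_0T/(2\bar xr)$. An interval containing infected time $t$ sends the virus into the bridge with probability at least $\lambda t/2$. Each interior node passes it on within unit time with probability at least $\lambda/(4M)$. Attempts in the same class occupy disjoint times, which gives the bound.

Suppose that at least $a_0\beta N/8$ stars are active. By (22), for large $D_0$ any two disjoint sets of at least that many hubs are joined by $cDN$ usable bridges or more. Hence at least $\beta N/2$ stars of the other group each have at least $cD$ usable bridges to active stars. By (23), each of them is reached with probability at least $1/2$. By the star estimate, each becomes active with probability at least $a_0/2$, independently of the others given the histories of the active stars. Chernoff's bound shows that at least $a_0\beta N/8$ stars are active in the next period, except with probability $e^{-cN}$. The same holds in the first period. Since $N$ is proportional to $n$, a union bound over the periods proves persistence.

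{\it Why cheaper policies fail:}
Take any policy with $B\le(1-\epsilon)B_*$, and first let $\gamma>5/2$. If $\gamma=3$, we use $L=2\ell$ in this argument, which halves $B_*$.

Let $H$ consist of the nodes with $y_v=k_v/K\in[1,C]$. By (15), for large $C$ we have $\sum_HL\psi(y_v)\ge(1-\epsilon/2)B_*n$, whereas $\sum_H\delta_v\le(1-\epsilon)B_*n+N$. Moreover, $B_*n\asymp LN$ and $\psi(y_v)\le C$. Hence, for some $\beta>0$ independent of the policy, at least $3\beta N$ hubs are undertreated:
\[
\delta_v\le L[\psi(y_v)-\beta].
\]
Define $\eta$ anew by $3\eta=I(1-\beta/C)$. Since $I$ is convex and decreasing on $[0,1]$, Eq.~(12) shows that these hubs satisfy
\begin{equation}
I\big(\delta_v/(\lambda^2k_v)\big)\ge1/y_v+3\eta. \tag{24}
\end{equation}

Put $T=e^{(1+\eta)L}$, $\bar x=CL$ and $M=L^2$. We have $Kq\asymp K^{3-\gamma}$, and we choose the bridges as follows.

(i) For $\gamma<3$ take $r=1$. Then $D\asymp K^{3-\gamma}\to\infty$ and $Dp=T\lambda^{2\gamma-5+o(1)}\to\infty$.

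(ii) For $\gamma=3$ take $r=2$, with $\Delta$ so large that $D\ge D_0$. Then $p=T\lambda^{2+o(1)}\to\infty$.

(iii) For $\gamma>3$ take $\Delta$ such that $\ln\nu/\ln\nu_\Delta\le1+\eta/2$. Take the least $r$ for which $Kq\nu_\Delta^{r-1}$ exceeds a sufficiently large constant. Then $r\ell\le(1+\eta/2+o(1))L$, so $p\to\infty$.

In (ii) and (iii), $\varepsilon_r=O(r^2/K)\to0$ and $D_0\le D=O(1)$. In all three cases the bridges have $o(KN)$ interior nodes. The budget allows only $o(N)$ nodes a rate above $M$, so only $o(N)$ bridges are unusable. It allows only $O(LN/\lambda)=o(KN)$ nodes a rate above $1+\lambda$. Thus at least $2\beta N$ undertreated hubs have $(1-o(1))k_v$ private leaves that lie on no bridge and have rates at most $1+\lambda$.

Raise the rates of these leaves to $1+\lambda$, and divide all rates by $1+\lambda$. This does not affect (i)--(iii). The resulting stars have $x=(1+o(1))Ly_v$, and (24) shows that they satisfy (10). By (23), the virus persists.

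For $\gamma\le5/2$ the hubs have bounded lifetimes and sustain the virus collectively. Let $H$ consist of the nodes with $y_v\in[1/C,C]$. At each hub, expression (13) evaluated at $\delta_v-1$ is at least its minimum. Sum this inequality over $H$, and use (14), (15) and $\lambda K^2=K^{\gamma-1}$. For large $C$ we obtain
\begin{equation}
\frac{\lambda}{\mu n}\sum_{v\in H}k_v^2\,\tau(\omega y_v,\delta_v)\ge1+5\beta, \tag{25}
\end{equation}
with $\beta>0$ independent of the policy.

Each hub contributes $O(1/(N\delta_v))$ to the left side. Discard the hubs with $\delta_v>M$, where $M$ is now a large constant. If $\omega=1$, also discard the $o(N)$ hubs that lack $(1-o(1))k_v$ private leaves with rates at most $1+\lambda$, counted as above. The remaining set $H'$ contributes at least $1+4\beta$ to (25), and in particular $|H'|\ge cN$.

Confine the epidemic to $H'$ and, if $\omega=1$, to the stars formed by these leaves, whose rates we raise to $1+\lambda$. Let $s_v$ be $\lambda$ times the number of infected leaves of $v$, with $s_v=0$ if $\omega=0$. Suppress transmissions to the leaves while $s_v\ge s^*=2Ce^C/\beta$. Let $h_v$ be the function (5) with $x=\omega y_v$ and $\delta=\delta_v$, and define
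\begin{equation}
F=\sum_{v\in H'}y_v\Big[h_v(\xi_v,s_v)+\frac{\beta}{2M}\xi_v\Big]. \tag{26}
\end{equation}
All parameters of $h_v$ are bounded, so $F\asymp\sum_{H'}(\xi_v+s_v)$.

The variable $s_v$ has drift $\omega y_v\xi_v-s_v+o(1)$ below the cap, and jumps of size $\lambda$ at rate $O(1/\lambda)$. The cap lowers the drift of $h_v$ by at most $Ce^C\xi_v/s^*=\beta\xi_v/2$, up to $o(1)$. By Taylor's formula and (6), the events within the star of $v$ therefore give the bracket in (26) a drift of at least
\[
-(1+\beta)\xi_v+\frac{\beta}{2M}s_v(1-\xi_v)-o(1).
\]
If $S$ is the set of infected hubs, the links between hubs add to the drift of $F$ at least
\[
\lambda\sum_{v\in H'\setminus S}e(S,\{v\})\,y_v\,\tau(\omega y_v-s_v,\delta_v).
\]
Apply (22) with $r=1$ to the level sets of the bounded function $y_v\tau(\omega y_v-s_v,\delta_v)$, and integrate over the levels. Here $D\asymp1/\lambda$ and $2DN/V(H)^2\sim1/(\mu n)$. For $0\le x\le C$ we also have $(1-\xi)\tau(x-s,\delta)\ge\tau(x,\delta)-e^C(\xi+s)$. The added drift is thus at least
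\[
[1+3\beta-O(F/N)]\sum_{v\in S}y_v-O(\sqrt\lambda\,N).
\]

It follows that, for a small constant $a_1>0$, the total drift is at least $cF-o(N)$ whenever $F\le2a_1N$. For small $\lambda$ it is at least $ca_1N/2$ in the band $a_1N\le F\le2a_1N$. The jumps of $F$ are bounded and occur at total rate $O(N/\lambda)$. If $\vartheta$ is a small multiple of $\lambda$, then $e^{-\vartheta F}$ has nonpositive drift in the band, and drift at most $O(N/\lambda)e^{-2\vartheta a_1N}$ above it.

Start with all of $H'$ infected, so that $F\ge2a_1N$ for small $a_1$. By optional stopping, $F$ falls below $a_1N$ before time $t$ with probability at most $[1+O(Nt/\lambda)]e^{-\vartheta a_1N}$. The virus persists, and Result I is proved.

{\it Restoring the threshold:}
We turn to Result II. If $\delta(k)\ge2\lambda k$ for all $k$, then (16) holds with $\Lambda_v=\{v\}$ and equal weights, and $t_v(v)\le1/(2\lambda)$. The virus is halted.

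Suppose instead that $\delta(K)/K\to0$ along a sequence $K\to\infty$. Fix $\Delta$ with $\nu_\Delta>1$ and $\sum_{k\le\Delta}q_k>0.9$, and rescale time so that $\delta(k)\le1$ for $k\le\Delta$. By monotonicity it suffices to treat a small fixed $\lambda$. Let $H$ be the set of nodes of degree exactly $K$, and take the least $r$ for which $Kq\nu_\Delta^{r-1}$ exceeds a large constant. As $K\to\infty$, we have $r=O(\ln K)$, $\varepsilon_r\to0$ and $D_0\le D=O(1)$.

At least half of the hubs then have $\lceil K/2\rceil$ private leaves of degree at most $\Delta$ that lie on no bridge. After raising the leaves' rates to one, their stars have $x\sim\lambda^2K/2$ and $z\to0$. Thus (10) holds with $\eta=1/4$ and $T=e^{x/2}$. With $M=1$ we find $\ln p=x/2-O(\ln K)$, so (23) holds for large $K$. This proves Result II.

In particular, the rule $k^\alpha$ has a positive threshold exactly when $\alpha\ge1$. The mean-field threshold $\lambda_c=\alpha m^{\alpha-1}$ of Ref.~\cite{DB}, where $m$ is the minimum degree, does not describe the infinite network when $0<\alpha<1$. The hubs responsible have degree of order at least $\lambda^{-2/(1-\alpha)}$, so a network of moderate size need not contain any. Sublinear curing also fails on the growing network used in that work \cite{note}.

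{\it Cost-effectiveness:}
The proportional rule of Ref.~\cite{BCGS}, applied only where spontaneous recovery is insufficient, is $\delta(k)=\max(1,2\lambda k)$. Its cost is of order $\lambda^{\gamma-1}$, which exceeds $B_*$ by a power of $1/\lambda$ for every $\gamma>2$.

Optimization under linear stability \cite{Pre} requires the matrix ${\rm diag}(\delta_v)-\lambda{\sf A}$ to be positive definite, where ${\sf A}$ is the adjacency matrix. Test this on the vector equal to one at a hub $v$ and to $\lambda/\delta_u$ at its private leaves $u$. We obtain
\[
\delta_v>\lambda^2\sum_u\frac1{\delta_u}\ge\lambda^2\sum_u(2-\delta_u).
\]
Summing over the hubs with $2\le\lambda^2k_v\le3$ gives $B\ge c\lambda^{2\gamma-2}$. For $\gamma>5/2$, every linearly stable policy therefore costs at least $cL^{\gamma-2}$ times the optimum. At $\gamma=3$, for example, the proportional rule costs of order $\lambda^2$ and linear stability at least of order $\lambda^4$. The true minimum lies asymptotically between $A\lambda^4/(8\ell)$ and $A\lambda^4/(4\ell)$.

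In summary, we have found the least curing capacity that eradicates a weak virus in an uncorrelated scale-free network, and a policy that attains it asymptotically. The policy is a function of the degree, apart from exceptions of negligible cost that are identified from finite neighborhoods. For $\gamma>5/2$ it lets each hub sustain a local outbreak, and shortens that outbreak just enough to keep it from reaching other hubs. A fixed rule whose bias is weaker than linear cannot restore the threshold at all. We have not determined the leading constant at $\gamma=3$, and our lower bounds do not cover policies that react to the current state of the epidemic.

\end{document}
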